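\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\op}{\mathcal}
\newcommand{\cl}{\mathsf}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{The Hereditary Koszul Suboperads of $\op{SM}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the hereditary classes of graphs which span a Koszul suboperad of the groupoid colored operad encoding Schwarz modular operads. Over every nonzero commutative ring the answer consists of three individual cases and two infinite families, one defined by edge connectivity and one by Laman's inequalities.
\end{abstract}

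\maketitle
\tableofcontents

\section{Introduction}

Suppose five surfaces are to be glued in the pattern of the graph $K_{2,3}$: each of $u$ and $v$ is glued along one boundary circle to each of $a$, $b$ and $c$. Impose the rule that every step joins two different surfaces along at most two pairs of circles. The last step must then attach $a$, $b$ or $c$. Any two of these may be left for the end, in either order. All three may be left for the end only if the first step forms the disjoint union $u\sqcup v$. So the possible endings form the boundary of a triangle, and the triangle is filled in exactly when disjoint unions are allowed.

The hollow triangle is a homology class in a bar construction, and it obstructs Koszulity. It shows that the Koszul property of an operad of gluings is sensitive to which gluings are permitted. Permitting all connected graphs gives the operad $\op{MO}$ for the modular operads of Getzler and Kapranov \cite{GK}, which is Koszul by a theorem of Ward \cite{Ward}. Permitting all graphs gives the operad $\op{SM}$ for Schwarz's variant \cite{S}. Kaufmann and Ward \cite{KW} proved that $\op{SM}$ is Koszul over a field of characteristic $0$, using a distributive law between the operad $\op{S}$ of self-gluings and the operad $\op{M}$ of mergers.

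We extend their theorem to a classification. By a \emph{class} we mean a collection $\cl K$ of graphs which is closed under substitution, with no condition placed on legs. It spans a suboperad $\op K\subset\op{SM}$. A class is \emph{hereditary} if it is closed under taking subgraphs, or if it consists of connected graphs and is closed under taking connected subgraphs. Here are two families of examples.
\begin{itemize}
\item For $0\le k\le\infty$, the class $\cl{SM}_k$ consists of the loopless graphs in which every subgraph with at least two vertices has a cut crossed by at most $k$ edges.
\item For $0\le d<\infty$, the class $\cl{MO}_d$ consists of the connected graphs in which every subgraph $H$ with at least one edge satisfies $|E(H)|>d\cdot b(H)$, where $b$ is the first Betti number. The class $\cl{MO}_\infty$ consists of the trees.
\end{itemize}

\begin{theorem}\label{thm}
Let $R$ be a nonzero commutative ring and let $\cl K$ be a hereditary class. The operad $\op K$ is Koszul over $R$ if and only if it is one of
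$$0,\qquad \op S,\qquad \op{SM},\qquad \op{SM}_k\ \ (0\le k\le\infty),\qquad \op{MO}_d\ \ (0\le d\le\infty).$$
\end{theorem}

No presentation is fixed in advance: an operad missing from this list is not Koszul for any weight grading.

The first family starts at $\op{SM}_0=\op M$, continues with forests, and ends with all loopless graphs. The second runs from modular operads ($d=0$) to cyclic operads ($d=\infty$). The generators of $\op{MO}_2$ are the Laman graphs, that is, the generically minimally rigid graphs of the plane. In general, the generators of $\op{MO}_d$ are the $d$-Laman graphs which index higher operations in holomorphic-topological field theories \cite{BGKWY,GKW}. The phenomenon in the opening example persists for all $2\le k<\infty$. The operad $\op{SM}_k$ is Koszul, but its suboperad of connected graphs is not on the list.

Several entries of the list were known. Besides \cite{Ward,KW}, the results of Batanin and Markl \cite{BM} and of Kaufmann and Ward \cite{KFC} cover the standard operad-like structures on connected graphs, and \cite{KFC} includes $\op S$, $\op{MO}_0$ and $\op{MO}_\infty$. The case $\op{MO}_1$ is essentially the Koszulity of Lyskov's commutative contractad \cite{Ly}. An uncolored relative of $\op{SM}_1$ is shown to be Koszul in \cite{AGKT}. To our knowledge the Koszulity of $\op{SM}_k$ and $\op{MO}_d$ for $2\le k,d<\infty$ is new, as is the converse.

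Following Fresse \cite{F} and Vallette \cite{V}, we translate Koszulity into the topology of posets. For $\op{MO}_d$ the posets turn out to be geometric lattices. For $\op{SM}_k$ we need the following statement, which combines the uncrossing technique of combinatorial optimization with the recursive coatom orderings of Bj\"orner and Wachs \cite{BW}.

\begin{lemma}\label{sublem}
Let $V$ be a set with $n\ge2$ elements, let $f\colon 2^V\to\mathbb R$ be submodular and let $\kappa\in\mathbb R$. Let $C$ be the set of two-block partitions $\{A,V\setminus A\}$ for which $f(A)\le\kappa$ or $f(V\setminus A)\le\kappa$, and suppose $C\neq\emptyset$. Then the poset $I(C)$ of non-discrete partitions which refine a member of $C$ is homotopy equivalent to a wedge of $(n-3)$-spheres.
\end{lemma}

Since $f$ need not be symmetric, the lemma also applies to directed graphs. Stoeckl \cite{St} used Gr\"obner bases to prove that the operads for props and wheeled props are Koszul. We obtain both results over any ring, with props as one member of a two-parameter family (Corollary \ref{dircor}). We do not classify the directed classes. The hereditary hypothesis cannot be removed from Theorem \ref{thm}: without it there are uncountably many Koszul classes (Proposition \ref{wild}).

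Section \ref{secrev} recalls graph operads and expresses their bar homology through posets. Section \ref{secmerge} treats the classes which contain mergers. Section \ref{secconn} treats the connected classes and completes the proof of Theorem \ref{thm}. Section \ref{secbeyond} concerns directed and non-hereditary classes.

\section{Review of Graph Operads and Posets}\label{secrev}

We use the groupoid colored operads of \cite{Ward,KW}, in their non-unital form, over a nonzero commutative ring $R$. The groupoid $\mathbb V$ of colors has the natural numbers as objects and the symmetric groups as automorphism groups.

\subsection{Graphs and classes}

A graph $\Gamma$ has a finite nonempty set $V$ of vertices and finitely many half-edges, each attached to a vertex. Some half-edges are paired to form the set $E$ of edges, and the others are legs. Loops and multiple edges are allowed. A \emph{corolla} has one vertex and no edges. The \emph{merger} has two vertices and no edges.

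A \emph{subgraph} $H$ is a nonempty set of vertices together with some of the edges among them. All other half-edges at these vertices are legs of $H$. The quotient $\Gamma/H$ is formed by deleting the edges of $H$ and identifying its vertices. We say that $\Gamma$ is obtained by \emph{substituting} $H$ into $\Gamma/H$.

\begin{definition}
A \emph{class} is an isomorphism invariant collection $\cl K$ of graphs which contains the corollas, is unaffected by adding or removing legs, and contains $\Gamma$ whenever it contains $H$ and $\Gamma/H$. A member other than a corolla is \emph{prime} if it does not arise in this way from two members other than corollas.
\end{definition}

Every member other than a corolla is a composite of primes, since $|V|-1+|E|$ is additive under substitution. A hereditary class either consists of connected graphs, or contains the merger and is closed under all subgraphs.

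A \emph{labeled graph of type} $\vec v=(n_1,\dots,n_r;n_0)$ has vertices numbered $1,\dots,r$, the half-edges at vertex $i$ numbered $1,\dots,n_i$, and the legs numbered $1,\dots,n_0$. The type determines $|V|$ and $|E|$. Let $\op K(\vec v)$ be the free $R$-module on the isomorphism classes of labeled members of $\cl K$ of type $\vec v$, corollas excepted. Substitution makes $\op K$ a $\mathbb V$-colored operad. The class of all graphs gives $\op{SM}$ (we compare with the presentation in \cite{KW} after Proposition \ref{smprop}). The one-vertex graphs give $\op S$, and the corollas alone give $0$.

\subsection{Koszulity}

The bar construction $B\op K$ is spanned by rooted, leaf labeled, $\mathbb V$-colored trees with vertices decorated by $\op K$, modulo moving permutations along internal edges. A tree is oriented by an order on its vertices, and its degree is the number of vertices. The differential contracts internal edges. In particular, $H_1(B\op K)$ is free on the labeled primes.

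A \emph{weight grading} is an equivariant splitting $\op K=\bigoplus_{j\ge1}\op K^{(j)}$ which is additive under composition. We do not assume that graphs are homogeneous for it.

\begin{definition}\label{kdef}
The operad $\op K$ is \emph{Koszul over $R$} if it has a weight grading for which $H_i(B\op K)$ is concentrated in weight $i$ for every $i$.
\end{definition}

This is the usual diagonal condition \cite{F,LV}. Over a field of characteristic $0$, the cases $i=1,2$ say that $\op K$ is quadratic, and the full condition is equivalent to the definition in \cite{KW}. Note that for such a grading, if all members of type $\vec v$ are prime, then $\op K(\vec v)$ has weight $1$.

The next lemma will show that there is no choice in the grading.

\begin{lemma}\label{weightlem}
Suppose $\op K$ has a weight grading. Let $w$ be a function of $|V|$ and $|E|$ which is additive under substitution. Call a labeled member $G$ \emph{standard} if it is a corolla or is homogeneous of weight $w(G)$. Fix a type $\vec v$. Suppose there are standard $X_1,\dots,X_r$ such that the composite $\Gamma(X_1,\dots,X_r)$ is standard for every member $\Gamma$ of type $\vec v$. Then $\op K(\vec v)$ is concentrated in weight $w(\vec v)$.
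\end{lemma}

\begin{proof}
The linear map $\Gamma\mapsto\Gamma(X_1,\dots,X_r)$ is injective, because $\Gamma$ is recovered by collapsing the $X_i$. It raises weight by $s=\sum w(X_i)$, and its image lies in weight $w(\vec v)+s$.
\end{proof}

\subsection{Three facts about posets}

Posets are finite and are identified with their order complexes. For a bounded poset $P$ we write $\overline P=P\setminus\{\hat0,\hat1\}$. The $(-1)$-sphere is empty, and a wedge of no spheres is a point.

\begin{itemize}
\item[(P1)] Order preserving maps $\alpha\le\beta$ are homotopic. An order preserving map $\alpha\colon P\to Q$ is a homotopy equivalence if every $\alpha^{-1}(Q_{\le q})$ is contractible \cite{Q}.

\item[(P2)] If $P$ is a semimodular lattice of rank $\rho\geq 1$, for instance a geometric or distributive one, then $\overline P$ is homotopy equivalent to a wedge of $|\mu(\hat0,\hat1)|$ spheres of dimension $\rho-2$ \cite{Bj}.

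\item[(P3)] The same conclusion holds for a bounded graded poset with a recursive coatom ordering \cite{BW}. A total order on the coatoms is \emph{recursive} if $\rho\le1$, or if each coatom $c$ satisfies the following two conditions.
\begin{enumerate}
\item[(i)] The interval $[\hat0,c]$ has a recursive coatom ordering in which the coatoms lying under some coatom of $P$ earlier than $c$ come first.
\item[(ii)] If $c'$ is earlier than $c$ and $y\le c,c'$, then some $z\ge y$ is covered by $c$ and by a coatom earlier than $c$.
\end{enumerate}
\end{itemize}

\subsection{The bar construction of a class}

A \emph{layer} of $\Gamma$ is a pair $x=(\pi,F)$, where $\pi$ is a partition of $V$ and $F$ is a set of edges, each with both ends in one block. Each block, with its edges from $F$, is a subgraph called a \emph{part} of $x$. Collapsing all the parts gives $\Gamma/x$. Layers are ordered by refinement of $\pi$ and inclusion of $F$.

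For a member $\Gamma\in\cl K$ other than a corolla, let $L(\Gamma)$ be the poset of layers $x$ such that $\Gamma/x$ and all parts of $x$ lie in $\cl K$. It is bounded. Consider the condition
\begin{equation}\label{star}
\text{if $x\le y$ in $L(\Gamma)$ and $X$ is a part of $y$, then $X/x\in\cl K$.}
\end{equation}
Hereditary classes satisfy it, since $X/x$ is a subgraph of $\Gamma/x$ and is connected whenever $X$ is.

\begin{proposition}\label{barprop}
If $\cl K$ satisfies \eqref{star}, then
$$H_i(B\op K)(\vec v)\cong\bigoplus_\Gamma\widetilde H_{i-2}(\overline L(\Gamma);R),$$
where $\Gamma$ runs over the basis of $\op K(\vec v)$.
\end{proposition}

\begin{proof}
The argument is of the kind used for nested set complexes in \cite{FM}. A \emph{nesting} of $\Gamma$ is a set $T$ of proper subgraphs, none a corolla, any two of which are vertex disjoint or contained one in the other. The \emph{label} of $H\in T\cup\{\Gamma\}$ is the quotient of $H$ by the maximal members of $T$ properly inside it. Call $T$ \emph{admissible} if all labels lie in $\cl K$. Removing a member of $T$ substitutes one label into another. Hence the admissible nestings form a simplicial complex $N(\Gamma)$.

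A tree decorated by labeled members of $\cl K$ has a composite $\Gamma$. Composing the decorations at and above each non-root vertex gives an admissible nesting of $\Gamma$. The nesting determines the decorated tree up to renumbering the legs of its members. These renumberings act freely, and they are exactly the identifications along internal edges. Contracting an edge of the tree removes a member of $T$, and an order on the non-root vertices orients the simplex $T$. So $B\op K(\vec v)$ is the sum over $\Gamma$ of the augmented chain complexes of the $N(\Gamma)$, shifted up by $2$.

For a nonempty face $T$, let $\alpha(T)\in\overline L(\Gamma)$ be the layer whose parts are the maximal members of $T$ and the remaining single vertices. The map $\alpha$ preserves order. For $y\in\overline L(\Gamma)$, let $T_y$ be the admissible nesting formed by those parts of $y$ which are not corollas. If $\alpha(T)\le y$, then $T\cup T_y$ is a nesting. Its labels are labels of members of $T$, the graph $\Gamma/y$, and graphs $X/\alpha(T)$ with $X$ a part of $y$. It is therefore admissible by \eqref{star}. The inclusions $T\subset T\cup T_y\supset T_y$ contract the fiber $\{T:\alpha(T)\le y\}$. By (P1), $N(\Gamma)\simeq\overline L(\Gamma)$.
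\end{proof}

\begin{corollary}\label{crit}
Suppose $\cl K$ satisfies \eqref{star}. Let $w$ be an isomorphism invariant function on $\cl K$ which is additive under substitution and takes positive integer values except on corollas. If each $\overline L(\Gamma)$ is homotopy equivalent to a wedge of $(w(\Gamma)-2)$-spheres, then $\op K$ is Koszul over every $R$, and its bar homology is free. \qed
\end{corollary}

\section{Classes with Mergers}\label{secmerge}

\subsection{$\op{SM}$ is Koszul over every ring}

\begin{proposition}\label{smprop}
The operad $\op{SM}$ is Koszul over every $R$, with weight $|V|-1+|E|$. A graph contributes a free module of rank $(|V|-1)!$ to the bar homology if all its edges are loops, and contributes nothing otherwise.
\end{proposition}

\begin{proof}
Here $L(\Gamma)$ consists of all layers. Let $E_0$ be the set of loops. If $E_0=E$, then $L(\Gamma)$ is the product of the partition lattice of $V$ and the Boolean lattice $2^E$. This is a geometric lattice of rank $|V|-1+|E|$ with $|\mu(\hat0,\hat1)|=(|V|-1)!$, so (P2) applies.

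If $E_0\ne E$, then $(\{V\},E_0)\in\overline L(\Gamma)$. For $(\pi,F)\in\overline L(\Gamma)$ the layer $(\pi,F\cap E_0)$ is not $\hat0$, because $F\subset E_0$ when $\pi$ is discrete. So
$$(\pi,F)\ \ge\ (\pi,F\cap E_0)\ \le\ (\{V\},E_0)$$
contracts $\overline L(\Gamma)$. Now apply Corollary \ref{crit}.
\end{proof}

The generators are thus the merger and the one-loop graph. Three shapes of weight $2$ factor in more than one way: two loops at a vertex, three isolated vertices, and a loop beside an isolated vertex. They give the relations (R1), (R2) and (R3) of \cite{KW}. So our $\op{SM}$ is the quadratic operad of that paper.

\subsection{Uncrossing orders}

A \emph{cut} of a set is a partition into two blocks. Two cuts \emph{cross} if their common refinement has four blocks. Their \emph{corners} are then the four cuts which separate one of these blocks from the other three.

Let $\sigma$ be a partition of $V$, and let $[\hat0,\sigma]$ be the lattice of its refinements. A coatom of this lattice is obtained by cutting one block of $\sigma$. We say that two coatoms cross if they cut the same block by crossing cuts, and we define their corners accordingly. A total order on the coatoms is \emph{uncrossing} if any two crossing coatoms have a corner which is earlier than the later of the two.

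\begin{lemma}\label{uncross}
An uncrossing order is a recursive coatom ordering of $[\hat0,\sigma]$.
\end{lemma}

\begin{proof}
We induct on the rank, the case of rank at most $1$ being vacuous. Let the coatom $c$ cut the block $B$ into $A$ and $A'$.

For (ii), let $c'$ be earlier than $c$. If they do not cross, then both cover $c\wedge c'$. If they cross, then some corner $e$ is earlier than $c$. The partition $e\wedge c$ lies above $c\wedge c'$ and is covered by $e$ and $c$.

For (i), let $z$ be a coatom of $[\hat0,c]$. We list the coatoms of $[\hat0,\sigma]$ other than $c$ which lie above $z$. If $z$ cuts a block different from $A$ and $A'$, there is one, which cuts that block in the same way. If $z$ cuts $A$ into $X$ and $Y$, there are two, which cut $B$ into $\{X,Y\cup A'\}$ and $\{Y,X\cup A'\}$. The case of $A'$ is symmetric. Let $\psi(z)$ be the earliest coatom on the list. Since $z=c\wedge\psi(z)$, the map $\psi$ is injective, and we order the coatoms of $[\hat0,c]$ by $\psi$. Those lying under a coatom earlier than $c$ then come first. By induction, it remains to show that this order is uncrossing.

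Let $z$ and $z'$ cross. If they cut a block other than $A$ and $A'$, then $\psi(z)$ and $\psi(z')$ cut it in the same way. Suppose they cut $A$. Then neither $\psi(z)$ nor $\psi(z')$ separates two elements of $A'$. So they divide $B$ into the four blocks into which $z$ and $z'$ divide $A$, with $A'$ added to one of them. In either case $\psi(z)$ and $\psi(z')$ cross, and for each of their corners $e$ the partition $e\wedge c$ is a corner of $z$ and $z'$. Choose $e$ earlier than the later of $\psi(z)$ and $\psi(z')$. Since $\psi(e\wedge c)$ is no later than $e$, the corner $e\wedge c$ is earlier than the later of $z$ and $z'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sublem}]
Put $f_\epsilon(A)=f(A)+\epsilon|A|(n-|A|)$. Order the cuts $\{A,V\setminus A\}$ by the value of $\min(f_\epsilon(A),f_\epsilon(V\setminus A))$, breaking ties arbitrarily. For small $\epsilon>0$, the set $C$ is an initial segment.

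Given two crossing cuts, choose sides $A$ and $B$ which attain the minima. Submodularity gives
$$f_\epsilon(A\cap B)+f_\epsilon(A\cup B)\le f_\epsilon(A)+f_\epsilon(B)-2\epsilon\,|A\setminus B|\,|B\setminus A|<f_\epsilon(A)+f_\epsilon(B).$$
The sets $A\cap B$ and $A\cup B$ are sides of corners. So the order is uncrossing, and it is recursive by Lemma \ref{uncross}.

The poset $I(C)\cup\{\hat0,\hat1\}$ is graded of rank $n-1$. Its coatoms are the members of $C$, and the intervals below them are those of the partition lattice. Conditions (i) and (ii) for $c$ involve only coatoms no later than $c$, so they are inherited. Now apply (P3).
\end{proof}

\subsection{$\op{SM}_k$ is Koszul}

Call a cut of the vertex set of a graph \emph{small} if at most $k$ edges join its two sides. A small cut induces a small cut on any subgraph which meets both sides.

The collection $\cl{SM}_k$ is closed under subgraphs by definition. Suppose $H$ and $\Gamma/H$ belong to it. Then $\Gamma$ is loopless, and every edge between vertices of $H$ belongs to $H$. A subgraph of $\Gamma$ with at least two vertices either lies in $H$, or has an image in $\Gamma/H$ with at least two vertices, from which it inherits a small cut. So $\cl{SM}_k$ is a hereditary class. Cutting repeatedly shows that it is generated by the loopless graphs with two vertices and at most $k$ edges.

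\begin{proposition}\label{smkprop}
The operad $\op{SM}_k$ is Koszul over every $R$, with weight $|V|-1$.
\end{proposition}

\begin{proof}
Let $\Gamma\in\cl{SM}_k$ have $n\ge2$ vertices. Quotients must be loopless, so a layer in $L(\Gamma)$ contains all edges within its blocks. Thus $L(\Gamma)$ is the poset of partitions $\pi$ with $\Gamma/\pi\in\cl{SM}_k$.

Let $C$ be the nonempty set of small cuts of $\Gamma$. For $\pi\in\overline L(\Gamma)$ the graph $\Gamma/\pi$ has a small cut, so $\overline L(\Gamma)\subset I(C)$. For $\pi\in I(C)$, let $\gamma(\pi)\ge\pi$ be the meet of the small cuts which $\pi$ refines. Any two vertices of $\Gamma/\gamma(\pi)$ are separated by one of these cuts. Hence every subgraph of $\Gamma/\gamma(\pi)$ with at least two vertices has a small cut, and $\gamma(\pi)\in\overline L(\Gamma)$. By (P1), the order preserving map $\gamma$ is a homotopy inverse of the inclusion.

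The number of edges joining $A$ to $V\setminus A$ is a submodular function of $A$. By Lemma \ref{sublem}, $\overline L(\Gamma)$ is homotopy equivalent to a wedge of $(n-3)$-spheres, and Corollary \ref{crit} applies.
\end{proof}

\subsection{There are no others}

\begin{proposition}\label{mergeconv}
Let $\cl K$ be a hereditary class containing the merger. If $\op K$ is Koszul over $R$, then it is $\op{SM}$ or some $\op{SM}_k$.
\end{proposition}

\begin{proof}
If some member has a loop, then $\cl K$ contains the one-loop graph. Together with the merger this generates all graphs. So assume all members are loopless, and let $k$ be the supremum of the numbers of edges of the two-vertex members. Then $\cl{SM}_k\subset\cl K$.

All two-vertex members are prime, so they have weight $1$. Hence all members of $\cl{SM}_k$ are standard for $w=|V|-1$. Given a type $\vec v$, let $X_i$ be the graph with $n_i+1$ vertices, no edges, and $n_i$ legs at distinct vertices. For any member $\Gamma$ of type $\vec v$, the graph $\Gamma(X_1,\dots,X_r)$ is a disjoint union of single edges and isolated vertices. It lies in $\cl{SM}_k$, since $k\ge1$ if $\Gamma$ has an edge. By Lemma \ref{weightlem}, the weight is $|V|-1$ throughout $\op K$. As $H_1(B\op K)$ has weight $1$, every prime has two vertices. Thus $\cl K=\cl{SM}_k$.
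\end{proof}

\section{Classes of Connected Graphs}\label{secconn}

A layer with connected parts is determined by its set $F$ of edges, and its parts are the components of the spanning subgraph $(V,F)$. So for a hereditary class of connected graphs,
$$L(\Gamma)=\{F\subset E:\ \Gamma/F\in\cl K\}.$$
For one-vertex graphs and for trees this is the Boolean lattice $2^E$. Hence $\op S$ and $\op{MO}_\infty$ are Koszul over every $R$, with weight $|E|$. From now on $d$ is finite.

\subsection{$\op{MO}_d$ is Koszul}

For $F\subset E$, let $b(F)$ be the first Betti number of $(V,F)$, and put
$$w_d(F)=|F|-d\cdot b(F),\qquad w_d(\Gamma)=w_d(E).$$
The rank function $|F|-b(F)$ of the cycle matroid is submodular, and therefore so is $w_d$. The function $w_d$ is additive over components, and it increases by at most $1$ when an edge is added. Computed in $\Gamma/F$, its value on $A\subset E\setminus F$ is $w_d(A\cup F)-w_d(F)$. In particular, $w_d$ is additive under substitution of connected graphs.

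A connected graph lies in $\cl{MO}_d$ exactly when $w_d(A)>0$ for all nonempty $A\subset E$. This condition passes to connected subgraphs. Suppose $H$ and $\Gamma/H$ satisfy it, and put $F=E(H)$. Then
\begin{equation}\label{subineq}
w_d(A)\ge w_d(A\cap F)+\bigl(w_d(A\cup F)-w_d(F)\bigr).
\end{equation}
Both summands are nonnegative, and one is positive if $A\neq\emptyset$. So $\cl{MO}_d$ is a hereditary class.

\begin{proposition}\label{modprop}
For $\Gamma\in\cl{MO}_d$, the poset $L(\Gamma)$ is a geometric lattice of rank $w_d(\Gamma)$. Hence $\op{MO}_d$ is Koszul over every $R$, and its primes are the members with $w_d=1$.
\end{proposition}

\begin{proof}
We use the standard passage from a submodular function to a matroid \cite{E}. Put
$$\rho(A)=\min\{w_d(A'):A\subset A'\subset E\}.$$
This integer valued function is monotone and vanishes on $\emptyset$. It increases by at most $1$ when an edge is added. Applying the submodularity of $w_d$ to minimizers shows that $\rho$ is submodular. So $\rho$ is the rank function of a matroid on $E$, of rank $w_d(\Gamma)$.

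For $e\notin F$, we have $\rho(F\cup\{e\})=\rho(F)$ exactly when some minimizer for $F$ contains $e$. So $F$ is a flat exactly when $w_d(F')>w_d(F)$ for all $F'\supsetneq F$. This says that $\Gamma/F\in\cl{MO}_d$. Thus $L(\Gamma)$ is the lattice of flats, and we apply (P2) and Corollary \ref{crit}.
\end{proof}

\subsection{The weight is forced}

In this subsection and the next, $\cl K$ is a hereditary class of connected graphs which contains a graph with at least two vertices and a graph with a cycle. It contains the single edge, hence all trees. Subdividing an edge is substitution of a tree, so $\cl K$ is closed under subdivision. It also contains a cycle, and we let $d+1$ be the least length of one. A loop has length $1$.

\begin{lemma}\label{forced}
If $\op K$ is Koszul over $R$, then its weight is $w_d$, and $\cl K\subset\cl{MO}_d$.
\end{lemma}

\begin{proof}
A member with two vertices and one edge is prime. A member with $d+1$ vertices and $d+1$ edges has a cycle, so it is a $(d+1)$-cycle. It is prime, since collapsing a proper connected subgraph other than a corolla gives a shorter cycle. These graphs therefore have weight $1$, and $w_d=1$ on them. So all their composites are standard for $w_d$.

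Let $G$ be obtained from a connected graph $G_0$ by replacing each edge by a path with at least $d+1$ edges, and attaching pendant paths at vertices of $G_0$. We show by induction on $b(G)$ that $G$ is such a composite. This is clear if $G$ is a tree. Otherwise choose an edge of $G_0$ which is not a bridge. From its path remove $d+1$ consecutive edges and the $d$ vertices between them. What remains is a connected graph $G'$ of the same form with smaller Betti number, and $G/G'$ is a $(d+1)$-cycle. This completes the induction.

Given a type $\vec v$, let $X_i$ be the tree consisting of a central vertex and $n_i$ arms of $d+1$ edges each, with one leg at the tip of each arm. Every $\Gamma(X_1,\dots,X_r)$ has the form just considered. By Lemma \ref{weightlem}, the weight is $w_d$. Weights are positive, so $w_d>0$ on every member with an edge. Since $\cl K$ is hereditary, $\cl K\subset\cl{MO}_d$.
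\end{proof}

\subsection{A missing graph produces a sphere}

\begin{lemma}\label{meet}
For $\Gamma\in\cl K$, the poset $L(\Gamma)$ is closed under intersection.
\end{lemma}

\begin{proof}
Let $F,F'\in L(\Gamma)$. The graph $\Gamma/(F\cap F')$ is obtained from $\Gamma/F$ by substituting the connected graphs $Y=X/(F\cap F')$, where $X$ runs over the components of $F$. It suffices to show that each $Y$ lies in $\cl K$.

The natural map $Y\to\Gamma/F'$ is injective on edges. At each vertex in its image, substitute into $\Gamma/F'$ a tree whose vertex set is the preimage of that vertex. Attach the half-edges coming from edges of $Y$ as they are attached in $Y$, and the others arbitrarily. The result is a member of $\cl K$ which contains $Y$ as a connected subgraph.
\end{proof}

\begin{proposition}\label{sphere}
Suppose $\cl K\subsetneq\cl{MO}_d$. Then there are $\Gamma\in\cl K$ and $2\le m<w_d(\Gamma)$ such that $S^{m-2}$ is a retract of $\overline L(\Gamma)$.
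\end{proposition}

\begin{proof}
Call a connected graph $G$ \emph{blocked} if $G/F\notin\cl K$ for every proper subset $F\subsetneq E(G)$.

Choose $H\in\cl{MO}_d\setminus\cl K$ with as few edges as possible, and call them $e_1,\dots,e_m$. We have $m\ge2$, since $\cl K$ contains the single edge and, if $d=0$, the loop. Every proper connected subgraph of $H$ lies in $\cl K$. So $H$ is blocked, for otherwise it would be a composite of members of $\cl K$. In particular $H$ has no bridge, since contracting all other edges would give the single edge.

For $t\in\mathbb Z_{\ge1}^m$, let $H_t$ be obtained by replacing each $e_i$ by a path with $t_i$ edges. If some $t_i\ge d+1$, then $H_t$ contracts onto a $(d+1)$-cycle, because $e_i$ is not a bridge. So the set of $t$ for which $H_t$ is blocked is finite and nonempty. Fix a maximal element $t$ of this set, and put
$$\Gamma=H_{(t_1+1,\dots,t_m+1)}.$$
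Let $P_i$ be the set of edges of $\Gamma$ on the $i$th path, and choose $\epsilon_i\in P_i$. We make two observations.
\begin{enumerate}
\item[(a)] If $F\subsetneq E(\Gamma)$ meets every $P_i$, then $\Gamma/F\notin\cl K$. Indeed, contracting one edge of each $P_i$ gives the blocked graph $H_t$.
\item[(b)] For each $i$ there is $F_i\subsetneq E(\Gamma)$ which contains $\epsilon_j$ for all $j\ne i$ and satisfies $\Gamma/F_i\in\cl K$. Indeed, contracting these $\epsilon_j$ gives a graph which is not blocked, by the maximality of $t$.
\end{enumerate}
By (a), $F_i\cap P_i=\emptyset$. So each component of $F_1$ is a single vertex or a connected subgraph of a subdivision of $H-e_1$. As $H-e_1\in\cl K$, these components lie in $\cl K$, and hence $\Gamma\in\cl K$.

Let $Q$ be the poset of nonempty proper subsets of $\{1,\dots,m\}$, which is an $(m-2)$-sphere. Define order preserving maps
$$\alpha\colon\overline L(\Gamma)\to Q,\quad \alpha(F)=\{i:F\cap P_i\ne\emptyset\},
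\qquad\quad
\beta\colon Q\to\overline L(\Gamma),\quad \beta(J)=\bigcap_{i\notin J}F_i.$$
The map $\alpha$ is well defined by (a). The set $\beta(J)$ lies in $L(\Gamma)$ by Lemma \ref{meet}. It contains $\epsilon_j$ for $j\in J$ and misses $P_i$ for $i\notin J$. So $\beta$ is well defined and $\alpha\beta$ is the identity. Finally,
$$w_d(\Gamma)=m+\sum_i t_i-d\cdot b(H)\ \ge\ m+w_d(H)\ >\ m.\qedhere$$
\end{proof}

The example in the introduction is the case where $d=1$, the graph $H$ is a triple edge, and $\Gamma=K_{2,3}$.

\begin{proof}[Proof of Theorem \ref{thm}]
The listed operads are Koszul by Propositions \ref{smprop}, \ref{smkprop} and \ref{modprop} and the opening paragraph of this section.

Conversely, let $\cl K$ be hereditary with $\op K$ Koszul over $R$. If $\cl K$ contains the merger, apply Proposition \ref{mergeconv}. Otherwise its members are connected. If they all have one vertex, then $\op K$ is $0$ or $\op S$. If some member has at least two vertices and none has a cycle, then $\op K=\op{MO}_\infty$.

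In the remaining case, Lemma \ref{forced} shows that $\cl K\subset\cl{MO}_d$ and that the weight is $w_d$. If the inclusion were strict, Propositions \ref{sphere} and \ref{barprop} would give a copy of $R$ in $H_m(B\op K)$ in weight $w_d(\Gamma)>m$. This contradicts Koszulity, so $\cl K=\cl{MO}_d$.
\end{proof}

\section{Directed Graphs and Non-hereditary Classes}\label{secbeyond}

\subsection{Props and wheeled props}

In a directed graph each half-edge is an input or an output, and each edge pairs an input with an output. The colors are now pairs $(p,q)$, with automorphism groups $S_p\times S_q$. Section \ref{secrev} applies without change.

Let $\delta^-(A)$ and $\delta^+(A)$ count the edges entering and leaving a set $A$ of vertices. Fix real numbers $\lambda,\kappa\ge0$. Call a cut \emph{small} if one of its sides $A$ satisfies
$$\delta^-(A)+\lambda\,\delta^+(A)\le\kappa.$$
Let $\cl P_{\lambda,\kappa}$ consist of the loopless directed graphs in which every subgraph with at least two vertices has a small cut.

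\begin{corollary}\label{dircor}
The class of all directed graphs, and each of the classes $\cl P_{\lambda,\kappa}$, spans an operad which is Koszul over every $R$.
\end{corollary}

\begin{proof}
Directions play no role in the proof of Proposition \ref{smprop}, which gives the first claim. For the second, a small cut induces a small cut on any subgraph meeting both sides. Also, a cut of a quotient $\Gamma/\pi$ is small exactly when the corresponding cut of $\Gamma$ is. So $\cl P_{\lambda,\kappa}$ is a hereditary class, by the argument given for $\cl{SM}_k$. The functions $\delta^-$ and $\delta^+$ are submodular, so the proof of Proposition \ref{smkprop} applies with $f=\delta^-+\lambda\delta^+$.
\end{proof}

The class of all directed graphs encodes non-unital wheeled props. The class $\cl P_{0,0}$ consists of the graphs with no directed cycle, and encodes non-unital props. These two cases are due to Stoeckl \cite{St}. For an integer $k\geq 0$, the class $\cl P_{0,k}$ consists of the loopless graphs with no strongly $(k+1)$-edge-connected subgraph on two or more vertices. A directed analog of the full classification in Theorem \ref{thm} is left open.

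\subsection{Heredity is needed}

\begin{proposition}\label{wild}
There are uncountably many classes of connected undirected graphs whose operads are Koszul over every $R$.
\end{proposition}

\begin{proof}
Call a connected graph \emph{tight} if $w_2(F)\ge0$ for all $F\subset E$ and $w_2(E)=0$. For such a graph put $Z(\Gamma)=\{F:w_2(F)=0\}$. By submodularity, $Z(\Gamma)$ is closed under union and intersection, so it is a distributive lattice. Moreover, the submodular inequality for the rank function of the cycle matroid $M$ is an equality for $F,F'\in Z(\Gamma)$. Hence the minors $(M|F)/(F\cap F')$ and $(M|(F\cup F'))/F'$ coincide.

To each step $F\subset F'$ of a maximal chain in $Z(\Gamma)$ assign the minor $(M|F')/F$. By the Jordan--H\"older theorem for distributive lattices, the resulting multiset of matroids is independent of the chain. Call its elements the \emph{factors} of $\Gamma$.

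The wheel with $n\ge3$ spokes has $n+1$ vertices and $2n$ edges. Counting spokes and rim edges shows that a proper connected subgraph with $v\ge2$ vertices has at most $2v-3$ edges. So the wheel is tight, and its only factor is its own cycle matroid. For a set $\op A$ of wheels, let $\cl T_{\op A}$ consist of the tight graphs whose factors are all cycle matroids of members of $\op A$. Distinct sets $\op A$ give distinct collections.

If $H$ and $\Gamma/H$ are tight, then $\Gamma$ is tight by \eqref{subineq}, and its factors are those of $H$ together with those of $\Gamma/H$. So $\cl T_{\op A}$ is a class, and the number of factors is additive under substitution.

Now let $\Gamma\in\cl T_{\op A}$, let $F\subset F'$ lie in $Z(\Gamma)$, and let $X$ be a component of $F'$. Then $E(X)\in Z(\Gamma)$, because $w_2$ is nonnegative and additive over components. The graph $X/F$ is tight, and $Z(X/F)$ is the interval $[F\cap E(X),E(X)]$ of $Z(\Gamma)$. So its factors are among those of $\Gamma$, and $X/F\in\cl T_{\op A}$. It follows that $L(\Gamma)=Z(\Gamma)$ and that \eqref{star} holds. The rank of $Z(\Gamma)$ is the number of factors, so (P2) and Corollary \ref{crit} finish the proof.
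\end{proof}

\end{document}
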